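\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\sA{{\mathscr A}}
\def\sB{{\mathscr B}}
\def\sE{{\mathscr E}}
\def\sF{{\mathscr F}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\sP{{\mathscr P}}
\def\sV{{\mathscr V}}
\def\fg{{\mathfrak g}}
\def\fs{{\mathfrak s}}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\ad{\operatorname{ad}}
\def\res{\operatorname{res}}
\def\Res{\operatorname{Res}}
\def\pr{\operatorname{pr}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
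\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Symplectic and orthogonal Brill-Noether loci]{Symplectic and orthogonal Brill-Noether loci of the expected dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\geq 2$. On a general curve of large genus, we show that the locus of stable symplectic bundles of rank $2n$ with $k$ sections has a generically smooth component of the expected dimension whenever that dimension is nonnegative. We prove the same for orthogonal bundles of rank $2n$ and even $k$. For an arbitrary semisimple structure group we obtain the expected range of $k$ up to an additive constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

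The existence problem of Brill-Noether theory asks whether the bundles predicted by a dimension count are really present on a general curve. When the bundles carry a nondegenerate bilinear form with values in the canonical bundle $K$, Serre duality makes about half of the equations redundant, as Mumford \cite{mum} discovered. Having $k$ sections then imposes at most $\binom{k+1}{2}$ conditions if the form is symplectic. If it is orthogonal, and $k$ has the appropriate parity, it imposes at most $\binom{k}{2}$.

A symplectic bundle of rank $2$ is a bundle with canonical determinant. Here Bertram and Feinberg \cite{bf} and Mukai \cite{muk} conjectured existence whenever the expected dimension is nonnegative. Large ranges of cases are treated in \cite{te04}, \cite{ot}, \cite{zh} and \cite{lnp}, and Teixidor i Bigas \cite{te08} proved that the Petri map of every such stable bundle on a general curve is injective.

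The symplectic loci in higher rank were studied by Bajravani and Hitching \cite{bh}. Using extensions which are close to being split, they found generically smooth components of the expected dimension in rank $2n$ for
$$k\leq 2n\lfloor\sqrt{g-1}\rfloor-3,$$
and they expected that this bound could be improved. Throughout their range the expected dimension is at least $n(g-1)$. They also noted that their argument for smoothness fails for orthogonal bundles. Our main result gives the optimal range once the genus is large. We work over $\CC$, all forms on bundles are $K$-valued, and ``stable'' means stable as a vector bundle.

\begin{thm}\label{thm:main}
For each $n\geq 2$ there is an integer $g_0(n)$ with the following property. Let $C$ be a general curve of genus $g\geq g_0(n)$, and let $k\geq 0$.
\begin{itemize}
\item[(i)] If $\rho:=n(2n+1)(g-1)-\binom{k+1}{2}$ is nonnegative, the locus of stable symplectic bundles of rank $2n$ on $C$ with at least $k$ sections has a generically smooth component of dimension $\rho$.
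\item[(ii)] If $k$ is even and $\rho:=n(2n-1)(g-1)-\binom{k}{2}$ is nonnegative, the locus of stable orthogonal bundles of rank $2n$ on $C$ with at least $k$ sections has a generically smooth component of dimension $\rho$.
\end{itemize}
\end{thm}

Thus the analogue of the Bertram-Feinberg-Mukai existence conjecture holds in each symplectic rank $2n\geq 4$, in all but finitely many genera. The first part of the proof makes no use of the particular group, and yields a nearly sharp statement in much greater generality. The Petri map appearing in it is recalled in Section \ref{sec:prelim}.

\begin{thm}\label{thm:general}
Let $G\subseteq\GL(W)$ be a nontrivial connected semisimple group, acting irreducibly and preserving a nondegenerate bilinear form. There is a constant $C_G$ with the following property. Suppose that
$$0\leq k\leq\sqrt{2g\dim G}-C_G,$$
and that $k$ is even if the form is symmetric and $\dim W$ is even. Then a general curve of genus $g$ carries a $G$-bundle $P$ and a theta characteristic $\theta$ such that $P(W)\otimes\theta$ is stable, has exactly $k$ independent sections, and has injective Petri map.
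\end{thm}

One might hope for a converse to Theorem \ref{thm:main}, as in rank $2$. The theorem itself shows that there is none in general.

\begin{cor}\label{cor:petri}
Fix $n\geq 4$. A general curve of sufficiently large genus $g$ carries a stable symplectic bundle $E$ of rank $2n$ with $\binom{h^0(E)+1}{2}>n(2n+1)(g-1)$. In particular, the Petri map of $E$ is not injective.
\end{cor}

Our bundles are obtained by attaching many thin handles to a hyperelliptic curve carrying a sum of copies of a theta characteristic. To first order, the sections which survive form the kernel of an explicit bilinear form on a space of polynomials. We call the data defining this form a \emph{configuration}. A configuration has a genus, a kernel and an obstruction space, all defined in Section \ref{sec:smoothing}, and the link with geometry is the following statement.

\begin{thm}\label{thm:smoothing}
With $G$ as in Theorem \ref{thm:general}, suppose that there is a spanning configuration of genus $g$, with kernel of dimension $k$ and with zero obstruction space. Let $0\leq k'\leq k$, with $k-k'$ even if the form is symmetric. Then the conclusion of Theorem \ref{thm:general} holds for $g$ and $k'$.
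\end{thm}

In Section \ref{sec:stars} we construct configurations by solving a triangular system of equations. This wastes $O(k)$ parameters, and gives Theorem \ref{thm:general}. For Theorem \ref{thm:main} no parameter may be wasted. We therefore start with too few handles, and use the widths of the handles to solve the remaining equations. We then add a bounded number of handles to make the bundle rigid (Section \ref{sec:rigid}). Finally, an interpolation result (Section \ref{sec:interp}) shows that further general handles remove the obstructions at exactly the expected rate.

The local equations of Section \ref{sec:prelim} are those of Mumford and Mukai. Osserman and Teixidor i Bigas \cite{ot} use the same residue pairing on a degenerating family of curves to prove a smoothing theorem in rank $2$. Our degeneration of theta characteristics is that of Cornalba \cite{cor} and Jarvis \cite{jar}, and we test stability on the nodal curve in the manner of Osserman \cite{oss}.

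\section{Preliminaries}\label{sec:prelim}

The following notation is in force throughout.

\begin{sit}\label{sit:basic}
Let $G\subseteq\GL(W)$ be as in Theorem \ref{thm:general}, with Lie algebra $\fg$ and invariant form $\omega$. Set $N=\dim W$ and $\gamma=\dim G$. Let $\e=1$ if $\omega$ is alternating, and $\e=-1$ if it is symmetric. For a vector space $V$, let $S^\e V$ be the space of $R\in V\otimes V$ with $R^T=\e R$, where $T$ exchanges the factors. If $\dim V=k$, this has dimension $s(k):=k(k+\e)/2$. We regard $\Phi\in(S^\e V)^*$ as the symmetric or alternating form $(v,v')\mapsto\Phi(v\otimes v'+\e v'\otimes v)$.

Set $M=W\otimes W$, and identify $\End W$ with $M^*$ by
$$\pair{\vp}{w\otimes w'}=\omega(\vp w,w').$$
Write $\vp^*$ for the adjoint of $\vp$, so that $\pair{\vp}{R^T}=-\e\pair{\vp^*}{R}$.
\end{sit}

The group $G\times G$ acts irreducibly on $M$, and permutes the subspaces $\fg h\subseteq M^*$, for $h\in G$, transitively. By Burnside's theorem, $G$ spans $\End W$.

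\begin{defn}\label{def:petri}
Given a $G$-bundle $P$ and a theta characteristic $\theta$ on a smooth curve, set $E=P(W)\otimes\theta$. The \textbf{Petri map}
$$\mu:S^\e H^0(E)\to H^0(\ad(P)^*\otimes K)$$
is induced by sending $v\otimes v'$ to $X\mapsto\omega(Xv,v')$.
\end{defn}

We need the standard local equations in the following form; compare \cite{mum}, \cite{muk}, \cite[\S 7]{ot} and \cite[\S 2]{bh}.

\begin{lem}\label{lem:local}
Let $\pi:\cC\to\Delta$ be a family of irreducible nodal curves over a complex manifold, with smooth general fiber. Let $\sE$ be a $\Delta$-flat sheaf whose fibers are torsion-free with $\chi=0$. Suppose that $\sE$ has a pairing $\omega$ with values in the relative dualizing sheaf, which has the symmetry of Situation \ref{sit:basic} and is perfect away from the nodes. Near $b_0\in\Delta$, fix a sufficiently ample relative divisor $D$ missing the nodes.

Then near $b_0$ there is a holomorphic map $\Psi:\Delta\to(S^\e H^0(\sE_{b_0}))^*$ with $\ker\Psi(b)\cong H^0(\sE_b)$. For $v,v'$ in this kernel, the derivative of $\Psi$ along a tangent vector at $b$ is
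\begin{equation}\label{eq:deriv}
\dot\Psi(v,v')=\Res_D\omega(\dot v,v'),
\end{equation}
where $\dot v$ is the derivative of the polar part of any extension of $v$ to a section of $\sE(D)$.
\end{lem}

\begin{proof}
Summing residues along $D$ gives a perfect pairing $(\,,)$ on the bundle $\sV=\pi_*(\sE(D)/\sE(-D))$. The subbundles $\sA_1=\pi_*\sE(D)$ and $\sA_2=\pi_*(\sE/\sE(-D))$ have half its rank. Both are isotropic, the first by the residue theorem on the smooth fibers, and their fibers meet in $H^0(\sE_b)$.

Choose locally an isotropic complement common to both. If $\e=-1$, this may require us first to add a hyperbolic plane to $\sV$, one of its isotropic lines to $\sA_1$, and the other to $\sA_2$. Let $\pr$ be the projection to the complement along $\sA_2$. The form $(\pr u,u')$ on $\sA_1$ is symmetric if $\e=1$ and alternating if $\e=-1$. Its kernel is $H^0(\sE_b)$, and its derivative on the kernel is \eqref{eq:deriv}. Choose a subbundle of $\sA_1$ complementary to $H^0(\sE_{b_0})$ at $b_0$. The form is nondegenerate on it near $b_0$, and we let $\Psi$ be the restriction of the form to a trivialization of its orthogonal complement.
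\end{proof}

For deformations of $P$ on a fixed smooth curve, \eqref{eq:deriv} is the Kodaira-Spencer map followed by the transpose of $\mu$. So $\mu$ is injective exactly when $\Psi$ is a submersion on the versal deformation of $P$. In that case the locus where $h^0\geq k:=h^0(E)$, which is cut out by $\Psi=0$, is smooth of codimension $s(k)$ at $P$.

\section{Configurations and smoothing}\label{sec:smoothing}

We now describe the linear algebra which controls our degenerations.

\begin{notn}\label{not:poly}
For $m\geq 2$ set $V_0=W\otimes\CC[x]_{<m}$. Thus $S^\e V_0$ consists of the $M$-valued polynomials $Q(x,y)$, of degree less than $m$ in each variable, with $Q(y,x)=\e Q(x,y)^T$. For $\vp\in\End W$ and $z\in\CC^2$, let $[\vp;z]$ be the functional $Q\mapsto\pair{\vp}{Q(z)}$. Let $\Xi\subseteq(S^\e V_0)^*$ be the span of the $[X;(y,y)]$ with $X\in\fg$ and $y\in\CC$.
\end{notn}

The map $Q\mapsto Q(x,x)$ is onto $S^\e W\otimes\CC[x]_{\leq 2m-2}$. Hence, for any distinct $y_1,\dots,y_{2m-1}$, each element of $\Xi$ is uniquely of the form $\sum_l[X_l;(y_l,y_l)]$. In particular $\dim\Xi=\gamma(2m-1)$.

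\begin{defn}\label{def:config}
A \textbf{configuration} consists of $m$, an element $\xi\in\Xi$, and a finite set of \textbf{edges} $e$, each with a position $z_e=(p_e,q_e)\in\CC^2$, a weight $t_e\in\CC^*$, and an element $h_e\in G$. Its \textbf{genus} is $2m-1$ plus the number of edges. Its \textbf{kernel} $V\subseteq V_0$ is the kernel of the form
$$\Phi=\xi+\sum_e t_e[h_e;z_e].$$
Define
$$\alpha:\Xi\oplus\bigoplus_e\fg\to(S^\e V)^*,\qquad
(\eta,(X_e))\mapsto\Big(\eta+\sum_e[X_eh_e;z_e]\Big)\Big|_{S^\e V}.$$
The \textbf{obstruction space} $\cK\subseteq S^\e V$ is the annihilator of the image of $\alpha$. The configuration is \textbf{spanning} if the $h_e$ span $\End W$, and \textbf{submersive} if $\Phi$, as a function of $(t,h,\xi)$, is a submersion there.
\end{defn}

For a configuration of genus $g$ with $\dim V=k$, we have
\begin{equation}\label{eq:index}
\dim\cK=s(k)-\gamma g+\dim\ker\alpha.
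\end{equation}
The forms with $k$-dimensional kernel make up a manifold $\Sigma_k$, whose normal space at $\Phi$ is $(S^\e V)^*$. So $\cK=0$ says that $\Phi$ is transverse to $\Sigma_k$ as a function of $(h,\xi)$ alone.

\begin{rem}\label{rem:add}
Suppose we adjoin edges of weight zero to a submersive configuration. By the implicit function theorem, we may give the new edges small nonzero weights and move the old variables slightly, so that $\Phi$ is unchanged. The weights do not appear in $\alpha$. Hence any open condition on $\alpha$ which holds at weight zero continues to hold.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:smoothing}]
By transversality we may move the positions slightly, adjusting $h$ and $\xi$, and assume that all the numbers $p_e,q_e,y_l$ are distinct. Let $C_0$ be a hyperelliptic curve $u^2=F(x)$ with $\deg F=4m$, unbranched over these numbers, and choose a point of $C_0$ over each of them. Then $C_0$ has genus $2m-1$. The pullback $\theta_0$ of $\sO_{\PP^1}(m-1)$ is a theta characteristic, with sections $\CC[x]_{<m}\sqrt{dx/u}$. Thus $H^0(W\otimes\theta_0)=V_0$. At each chosen point we use the centered coordinate whose differential is $dx/u$.

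We first construct a family over a neighborhood $\Delta$ of $b_0=(0,h,0)$ in the space of triples $((\tau_e),(h_e),(X_l))$. Join the points over $p_e$ and $q_e$, with coordinates $\zeta$ and $\zeta'$, by a neck $\zeta\zeta'=\tau_e^2$. This gives curves of arithmetic genus $g$. Extend $\theta_0$ over the neck by the sheaf with generators $a=\sqrt{d\zeta}$ and $a'=\sqrt{d\zeta'}$ and relations
\begin{equation}\label{eq:spin}
\zeta a'=i\tau_ea,\qquad\zeta'a=-i\tau_ea'.
\end{equation}
These relations form a matrix factorization of $\zeta\zeta'-\tau_e^2$, so the resulting sheaf $\sL$ is flat over $\Delta$. When all $\tau_e=0$ it is the direct image of $\theta_0$. The rules $a^2=d\zeta$, $a'^2=d\zeta'$ and $aa'=i\tau_e\,d\zeta/\zeta$ extend its pairing over the neck.

Let $\sP$ be the $G$-bundle which is trivial on each neck and away from the chosen points, with the following gluing. A vector $w$ is identified with $h_ew$ on the $\zeta$-side of the neck, and with $w$ on the $\zeta'$-side. At the point over $y_l$, with coordinate $\zeta$, we reglue by $\exp(X_l/\zeta)$. Set $\sE=\sP(W)\otimes\sL$.

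Next we compute the form $\Psi$ of Lemma \ref{lem:local} to first order. On the locus $\tau=X=0$ we have $H^0(\sE_b)=V_0$, so $\Psi$ vanishes there. We choose the trivialization in the lemma to be the natural one along this locus. Extend $v\in V_0$ to a section of $\sE(D)$ to first order in $\tau_e$. On the neck it has the form $f(\zeta)a+f'(\zeta')a'$, where $f(0)=h_ev(p_e)$ and $f'(0)=v(q_e)$ modulo $\tau_e$. By \eqref{eq:spin}, its derivative is a meromorphic section of $W\otimes\theta_0$ whose polar parts away from $D$, in the trivialization of the neck, are
$$i\,v(q_e)\,a/\zeta\qquad\text{and}\qquad-i\,h_ev(p_e)\,a'/\zeta'.$$
The residue theorem on $C_0$ and \eqref{eq:deriv} give
$$\frac{\partial\Psi}{\partial\tau_e}(v,v')=i\,\omega(h_ev(p_e),v'(q_e))+i\e\,\omega(h_ev'(p_e),v(q_e)).$$
That is, $\partial\Psi/\partial\tau_e=i[h_e;z_e]$. In the same way, the derivative in the direction $X_l$ is a fixed nonzero multiple of $[X_l;(y_l,y_l)]$. After rescaling the parameters and identifying $(X_l)$ with an element of $\Xi$, we obtain
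$$\Psi(\lambda t,h,\lambda\xi)=\lambda\Phi(t,h,\xi)+O(\lambda^2).$$
Fix $t$, and apply transversality to $\lambda^{-1}\Psi$. For small $\lambda\neq 0$ there is a point $(h,\xi)$, tending to the given one, at which $\Psi(\lambda t,h,\lambda\xi)$ meets $\Sigma_k$ transversely as a function of $(h,\xi)$. The curve is smooth and does not depend on $(h,\xi)$. Hence the corresponding bundle has $h^0=k$ and injective Petri map.

We claim that this bundle is stable for small $\lambda$. Otherwise, along a sequence of smooth fibers tending to $b_0$, the bundle $\sP(W)$ has subsheaves of degree $0$ and of a fixed rank $0<N'<N$. The relative Quot space is proper, so on the fiber over $b_0$ there is a subsheaf $\sF$ of rank $N'$ with $\chi(\sF)=N'(1-g)$. Let $\sF'\subseteq W\otimes\sO_{C_0}$ be the subbundle it generates. Then
$$\chi(\sF)\leq\deg\sF'+N'(2-2m)-\sum_e\dim(h_e\sF'_{p_e}+\sF'_{q_e})\leq N'(1-g).$$
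Equality forces $\sF'=W'\otimes\sO_{C_0}$ for a subspace $W'$ preserved by every $h_e$. This is impossible for a spanning configuration.

Finally, apply Lemma \ref{lem:local} to the versal deformation of the smooth curve together with its theta characteristic and $G$-bundle. This is smooth over the deformation space of the curve, and $\Psi$ is a submersion on the fibers. So on every nearby curve $\Psi$ attains, submersively, a form with $k'$-dimensional kernel. The desired conclusion therefore holds on a nonempty Euclidean open subset of $\mathcal M_g$. Being a constructible condition, it holds for a general curve.
\end{proof}

\section{Stars}\label{sec:stars}

Our first configurations have their edges on $m$ parallel lines. Fix distinct $p_1,\dots,p_m\in\CC$. For each $a$, the $a$th \textbf{star} will be a set of $j_a$ edges with positions $(p_a,q_e)$, where the $q_e$ are distinct from each other and from the $p_b$.

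\begin{prop}\label{prop:stars}
Suppose that for each $a$ we have $j_a>N^2$ and a nonempty Zariski open set $U_a\subseteq G^{j_a}$ with the following property: for $(h_e)\in U_a$, no nonzero $f\in M\otimes\CC[y]_{\leq a}$ satisfies
$$\pair{(\fg+\CC)h_e}{f(q_e)}=0\quad\text{for all $e$ in the $a$th star.}$$
Then there is a spanning submersive configuration on these stars, with $h\in\prod_aU_a$ and $\Phi=0$.
\end{prop}

\begin{proof}
Shrink $U_a$ so that any $j_a-1$ of the $h_e$ span $\End W$. Let $L_b$ be the Lagrange basis of $\CC[y]_{<m}$ for the points $p_b$, and set
$$\vp_{ab}=\sum_{e\text{ in star }a}t_eL_b(q_e)h_e\in\End W.$$
Take $\xi=0$. Then $\Phi=\sum_{a,b}[\vp_{ab};(p_a,p_b)]$, which vanishes provided that
\begin{equation}\label{eq:stars}
\vp_{aa}=0\quad\text{and}\quad\vp_{ab}=\vp_{ba}^*\quad\text{for all }a\text{ and all }b<a.
\end{equation}

If $I$ is a set of at most $a+1$ indices, the map $(\vp_{ab})_{b\in I}$ is a submersion on $(\CC^*)^{j_a}\times U_a$. Indeed, a covector killing its differential gives a polynomial $f\prod_{b\notin I}(y-p_b)$ with $f$ as in the statement. Let $Y_a\subseteq(\CC^*)^{j_a}\times U_a$ be the locus $\vp_{aa}=0$. It is nonempty by our spanning assumption. It is smooth, and any $a$ or fewer of the $\vp_{ab}$ with $b\neq a$ define a submersion on it.

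Let $Z_a\subseteq Y_1\times\dots\times Y_a$ be cut out by the equations \eqref{eq:stars} involving only the first $a$ stars. We show by induction that $Z_a$ is nonempty and smooth, and that $(\vp_{1b},\dots,\vp_{ab})$ is a submersion on it for each $b>a$. By definition, $Z_a$ is the fibered product of $Z_{a-1}$ and $Y_a$ over $(\End W)^{a-1}$. Both maps are submersions, so their images are Zariski open and $Z_a$ is nonempty and smooth. By base change, $\vp_{ab}$ and the projection define a submersion $Z_a\to Z_{a-1}\times\End W$. This completes the induction, and any point of $Z_m$ has $\Phi=0$.

Suppose that $Q\in S^\e V_0$ kills the differential of $\Phi$. If $Q(p_b,y)=0$ for all $b>a$, then $Q(p_a,y)$ is divisible by $\prod_{b>a}(y-p_b)$, and the hypothesis gives $Q(p_a,y)=0$. By descending induction $Q=0$, so the configuration is submersive.
\end{proof}

To apply this for arbitrary $G$ we use the stationarity argument of \AA dlandsvik \cite{ad}, in the equivariant form used by Taveira Blomenhofer and Casarotti \cite{tc}.

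\begin{lem}\label{lem:stationary}
Let $U$ be an irreducible representation of a connected algebraic group, and $T\subseteq U$ a subspace of dimension $\gamma>0$. Then $\lceil\dim U/\gamma\rceil+\gamma$ general translates of $T$ span $U$.
\end{lem}

\begin{proof}
For general translates $T_0,T_1,\dots$, set $i_j=\dim(T_0\cap(T_1+\dots+T_j))$. This is nondecreasing, and positive once $j\geq\dim U/\gamma$. If $i_j=\gamma$, then $T_1+\dots+T_j$ contains a general translate and so equals $U$. It suffices to show that $0<i_j=i_{j+1}$ implies $i_j=\gamma$.

In that case $T_0\cap(T_1+\dots+T_j)=T_0\cap(T_2+\dots+T_{j+1})$. Repeating this, we find that the intersection is a nonzero subspace depending only on $T_0$, and it does so equivariantly. As $T_0$ varies these subspaces span $U$, and they lie in $T_1+\dots+T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Apply Lemma \ref{lem:stationary} to $G\times G\times\SL_2$ acting on the dual of $M\otimes\CC[y]_{\leq a}$. We can choose $j_a=N^2a/\gamma+O(1)$, greater than $N^2$, so that for general $q_e$ and $h_e$ the conditions $\pair{\fg h_e}{f(q_e)}=0$ force $f=0$. Proposition \ref{prop:stars} gives a configuration with kernel $V_0$. The descending induction at the end of its proof now shows that $\cK=0$.

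This configuration has genus $N^2m^2/(2\gamma)+O(m)$, and by Remark \ref{rem:add} we may raise the genus arbitrarily, keeping $\cK=0$. Hence in genus $g$ we can have $\dim V=Nm$ for every $m\geq 2$ with $Nm\leq\sqrt{2\gamma g}-O(1)$. Now apply Theorem \ref{thm:smoothing}, choosing $m\equiv k\pmod 2$ if $N$ is odd.
\end{proof}

\section{Interpolation for the classical groups}\label{sec:interp}

From now on $G$ is $\Sp_{2n}$ or $\SO_{2n}$, with $n\geq 2$, in its standard representation. Thus $N=2n$, $\fg\cong(S^\e W)^*$ and $\gamma=s(N)$. Implied constants depend only on $G$.

Choose a standard basis $w_i$ of $W$, for $i\in\{\pm1,\dots,\pm n\}$, in which $w_i$ pairs only with $w_{-i}$. We call the coordinate functionals $R\mapsto R_{ij}$ on $M$ \textbf{cells}. Let $\cT$ and $\widehat\cT$ be the closures of the families $\{\fg h\}$ and $\{(\fg+\CC)h\}$ in the Grassmannians of $M^*$. Both are irreducible and stable under $G\times G$.

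\begin{lem}\label{lem:cells}
There are integers $j_0>N^2$ and $r,\hat r\geq 2$, with $N^2r=\gamma j_0$ and $N^2\hat r=(\gamma+1)j_0$, such that:
\begin{itemize}
\item[(i)] there are $j_0$ members of $\cT$, each spanned by cells, which together contain every cell $r$ times, and the same holds for $\widehat\cT$ and $\hat r$;
\item[(ii)] there are $j_0$ members of $\cT$, each spanned by cells, which together contain the cell $(-1,1)$ exactly $r-1$ times, the cell $(1,-1)$ exactly $r+1$ times, and every other cell $r$ times.
\end{itemize}
\end{lem}

\begin{proof}
Let $h$ be diagonal with entries $\tau^{\lambda_i}$, where the integers $\lambda_i=-\lambda_{-i}$ are distinct. Then $\fg h$ is spanned by the functionals $\tau^{\lambda_i}R_{ij}+\e\tau^{\lambda_j}R_{ji}$. As $\tau\to0$ it tends to the span of the cells with $\lambda_i<\lambda_j$, together with the diagonal cells if $\e=1$. Let $T$ be the limit for $\lambda_i=i$. Exchanging $\lambda_1$ and $\lambda_{-1}$ gives a limit $T'$, which differs from $T$ only in having $(1,-1)$ in place of $(-1,1)$.

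Let $\Gamma\subseteq G$ be the group of monomial matrices with entries $\pm1$. It permutes the lines $\CC w_i$ transitively, and has order at least $2N$. Set $j_0=|\Gamma|^2$. The translates of $T$ under $\Gamma\times\Gamma$ contain all cells equally often, which proves (i) for $\cT$. Replacing one copy of $T$ by $T'$ proves (ii). Finally, $\widehat\cT$ has a point fixed by the diagonal torus of $G\times G$. It is spanned by cells, because the cells have distinct weights, and we take its translates under $\Gamma\times\Gamma$.
\end{proof}

\begin{cor}\label{cor:balanced}
Fix $uj_0$ distinct points $q_e\in\CC$. For general $h_e\in G$, the subsheaf of $M\otimes\sO_{\PP^1}$ defined by $\pair{\fg h_e}{f(q_e)}=0$ is isomorphic to $\sO(-ur)^{\oplus N^2}$. With $\fg+\CC$ in place of $\fg$, it is isomorphic to $\sO(-u\hat r)^{\oplus N^2}$.
\end{cor}

\begin{proof}
The assertions are open conditions on $\cT^{uj_0}$ and $\widehat\cT^{uj_0}$, and they hold for $u$ copies of the collections in Lemma \ref{lem:cells}(i).
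\end{proof}

Part (ii) of the lemma lets us move a single condition. This turns approximate interpolation into exact interpolation.

\begin{defn}\label{def:uniform}
The \textbf{jet of length $\nu$} at $z\in\CC^2$ is the collection of $N^2\nu$ functionals given by the coordinates of $\partial_y^jQ(z)$, for $0\leq j<\nu$. A space $\cK\subseteq M[x,y]$ of dimension $\kappa$ is \textbf{$\Lambda$-uniform} if, for every finite sequence of lengths $\nu_i\leq r+1$, the jets of these lengths at general points are independent on $\cK$ when $N^2\sum\nu_i\leq\kappa-\Lambda$, and span $\cK^*$ when $N^2\sum\nu_i\geq\kappa+\Lambda$.
\end{defn}

\begin{prop}\label{prop:fill}
There is a constant $C_1$ with the following property. Suppose that $\cK$ is $\Lambda$-uniform of dimension $\kappa>C_1(\Lambda+1)$, and that $\gamma j\geq\kappa$. Then for $j$ general pairs $(z_i,h_i)\in\CC^2\times G$, no nonzero $Q\in\cK$ satisfies $\pair{\fg h_i}{Q(z_i)}=0$ for all $i$.
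\end{prop}

\begin{proof}
We may take $j$ minimal. Write $j=uj_0+j'$ with $0\leq j'<j_0$, so that $N^2ur=\kappa+O(1)$. Fix $u+j'$ general points. Consider the system of $\gamma j$ functionals given by the jets of length $r$ at the first $u$ points, and by $\pair{\fg}{Q(z)}$ at the other $j'$. By uniformity, its kernel in $\cK$ has dimension at most $\Lambda+O(1)$.

By a \emph{move} at one of the first $u$ points we mean the following. Translate the basis of $M$ by an element of $G\times G$, delete the $(-1,1)$-coordinate of $\partial_y^{r-1}Q$, and add the $(1,-1)$-coordinate of $\partial_y^rQ$. We allow at most one move at each point. With or without a move, the span of the functionals at such a point is a limit of spans of conditions $\pair{T_i}{Q(z_i)}=0$, for $j_0$ pairs $(z_i,T_i)\in\CC^2\times\cT$. To see this, translate the subspaces of Lemma \ref{lem:cells} and let the $z_i$ collide along a line on which $x$ is constant. By semicontinuity, it is enough to make the kernel vanish by moves.

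Suppose that $u_0$ moves have been made, each lowering the dimension of the kernel, so that $u_0\leq\Lambda+O(1)$. Suppose that the kernel still contains some $Q\neq0$. Since $\gamma j\geq\kappa$, there is also a nontrivial relation on $\cK$ among our functionals. Among the $u-u_0$ points where a move is still allowed, let $u_1$ be the number at which $\partial_y^rQ$ vanishes. Let $u_2$ be the number at which the relation does not involve derivatives of order $r-1$.

The polynomial $Q$ is killed by jets of total length $ur-u_0+u_1$. The relation is a relation among jets of total length $ur+u_0+j'-u_2$. Uniformity gives
$$N^2(ur-u_0+u_1)<\kappa+\Lambda,\qquad N^2(ur+u_0+j'-u_2)>\kappa-\Lambda.$$
Thus $u_0+u_1+u_2=O(\Lambda+1)$, which is less than $u$ if $C_1$ is large. So a move is allowed at some point where $\partial_y^rQ\in M$ is nonzero, and where the part of the relation of order $r-1$, an element of $M^*$, is also nonzero.

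Since $M$ is irreducible, all coordinates of these two vectors are nonzero in a general translate of the basis. Make the move using such a translate. The deleted functional occurs in the relation, so deleting it does not change the kernel. The added functional does not kill $Q$. Hence the dimension of the kernel drops, and we may continue until it is zero.
\end{proof}

We end the section with two facts of linear algebra.

\begin{lem}\label{lem:linear}
\begin{itemize}
\item[(i)] Let $A\in\End M$, and suppose that $\pair{h}{AR}=0$ whenever $h\in G$ and $\pair{\fg h}{R}=0$. Then $A=Y\otimes1+1\otimes Y'$ with $Y,Y'\in\fg$.
\item[(ii)] If $Y,Y'\in\fg$ and $Y\otimes1+1\otimes Y'$ kills $(\fg h)^\perp$ for some $h\in G$, then $Y=Y'=0$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), the hypothesis says that the transpose of $A$ takes each $h\in G$ into $\fg h$. Identify $\End(\End W)$ with $\End W\otimes\End W$, acting by left and right multiplication. The operators with this property form a $G\times G$-submodule. Now $\End W$ is the sum of the scalars, the simple ideals of $\fg$, and the space $\fs$ of traceless self-adjoint operators, and these are pairwise nonisomorphic irreducible $G$-modules. So our submodule is a sum of products $U\otimes U'$ of such summands. Taking $h=1$ shows that each product satisfies $UU'\subseteq\fg$.

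We claim that $U$ or $U'$ consists of scalars. They cannot both be $\fs$, since the trace form is nondegenerate on $\fs$. If one is $\fs$ and the other lies in $\fg$, they commute. But an operator commuting with all self-adjoint operators preserves every plane in $W$, and so is scalar. If both lie in $\fg$, they anticommute. Then $U'$ also commutes with $[U,U]=U$, so $UU'=0$, which contradicts $U'W=W$. This proves the claim, and the remaining factor must lie in $\fg$. Since
\begin{equation}\label{eq:transpose}
\pair{\vp}{(Y\otimes1+1\otimes Y')R}=\pair{\vp Y-Y'\vp}{R},
\end{equation}
we obtain (i).

For (ii), conjugating $Y$ reduces us to $h=1$. Apply the operator to $w\otimes w'-\e w'\otimes w\in\fg^\perp$, with $w,w'$ independent, and reduce the first factor modulo their span. We find that $Yw$ lies in this span. As $N\geq3$, the operator $Y$ is scalar, and hence zero. The same applies to $Y'$.
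\end{proof}

\section{Rigid configurations}\label{sec:rigid}

The group $G$ acts on configurations by conjugating $\xi$ and the $h_e$, and this preserves the rank of $\Phi$. For a spanning configuration it follows that $\dim\ker\alpha\geq\gamma$. We call the configuration \textbf{rigid} if equality holds. In this section we construct rigid configurations whose obstruction spaces are large and uniform.

\begin{sit}\label{sit:rigid}
Let $k$ be sufficiently large, and even if $\e=-1$. Write $k=Nm-c$ with $0\leq c<N$. Set
$$u_a=\lceil(a+1)/\hat r\rceil,\qquad j_a=u_aj_0,\qquad d_a=a-2-u_ar=\frac{a}{\gamma+1}+O(1).$$
Fix positions for stars of sizes $j_1,\dots,j_m$ as in Section \ref{sec:stars}, and four distinct numbers $x_0,x_1,x_2,x_3$ different from all $p_a$ and $q_e$. We consider configurations made of these stars and some \textbf{extra} edges in arbitrary positions.

We use the following constants, which depend only on $G$. Choose $a_0$ so that $d_a\geq4$ for $a>a_0$. Set
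$$\sigma=N^2a_0^2+\gamma\Big(2a_0+\sum_{a\leq a_0}j_a\Big),\qquad\sigma_1=(\gamma+1)\sigma.$$
Choose $a_1\geq a_0$ so that $d_a>\sigma_1+N^2$ for $a>a_1$, and set $\sigma_2=a_1+\sigma_1$.
\end{sit}

The lines $x=p_a$ give a filtration of the obstruction space.

\begin{notn}\label{not:filtration}
Let $F_a$ be the space of $Q\in S^\e V_0$ with $Q(x,x)=0$ and with $Q(p_b,y)=0$ for all $b>a$. Thus $F_0=0$ and $F_m=\Xi^\perp\supseteq\cK$. Set $\Pi_a=\prod_{b\geq a}(y-p_b)$, and define
$$\res_a:F_a\to M\otimes\CC[y]_{\leq a-2},\qquad\res_aQ=Q(p_a,y)/\Pi_a.$$
The kernel of $\res_a$ is $F_{a-1}$. Let $\sB_a\subseteq M\otimes\sO_{\PP^1}(a-2)$ be the subsheaf defined by $\pair{\fg}{f(p_a)}=0$ and by $\pair{\fg h_e}{f(q_e)}=0$ for $e$ in the $a$th star. Set
$$H_a=\{f\in H^0(\sB_a):\Pi_af\in W\otimes V\}.$$
\end{notn}

Differentiating $Q(x,x)=0$ gives $\pair{\fg}{\partial_yQ(p_a,p_a)}=0$. Hence $\res_a(\cK\cap F_a)\subseteq H_a$.

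\begin{defn}\label{def:admissible}
A configuration as in Situation \ref{sit:rigid}, with at most $\sigma$ extra edges, is \textbf{admissible} if:
\begin{itemize}
\item[(I)] it is spanning and submersive, and $\dim V=k$;
\item[(II)] for $a>a_0$, the bundle $\sB_a$ is a sum of line bundles of degrees $d_a$ and $d_a-1$, and $H_a$ has codimension $cN$ in $H^0(\sB_a)$, generates $\sB_a$, and surjects onto the restriction of $\sB_a$ to the divisor $(d_a-3)x_0$;
\item[(III)] for every set $I$ of at most $\sigma_2$ indices, $\alpha$ is injective on the sum of $\Xi$ and the summands belonging to the extra edges and to the stars in $I$.
\end{itemize}
\end{defn}

These conditions are open on the locus where $\dim V=k$.

\begin{lem}\label{lem:seed}
There is an admissible configuration without extra edges.
\end{lem}

\begin{proof}
Let $U_a$ be the open set on which both conclusions of Corollary \ref{cor:balanced} hold. Since $u_a\hat r>a$, Proposition \ref{prop:stars} applies. Choose $W'\subseteq W$ of codimension $c$, and set
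$$V=\{v\in V_0:v(x_1)+v(x_2)+v(x_3)\in W'\}.$$
There are arbitrarily small forms with kernel $V$, since $c$ is even when $\e=-1$. By submersivity, we can move the configuration slightly so that its kernel is $V$. Then (I) holds.

The bundle $\sB_a$ is a modification of $\sO(d_a)^{\oplus N^2}$ at the single point $p_a$, so it has the splitting type in (II). Its sections therefore surject onto its restriction to any divisor of degree at most $d_a$. The subspace $H_a$ is defined by $\sum_{i=1}^3\Pi_a(x_i)f(x_i)\in W\otimes W'$, and this can be arranged by changing the value of $f$ at any one of $x_1,x_2,x_3$. The rest of (II) follows.

For (III), let $(\eta,(X_e))\in\ker\alpha$ be supported on $\Xi$ and the stars in $I$. Fix $a\in I$, and set
$$\Omega(x)=\prod_{i=1}^3(x-x_i)\prod_{b\in I\smallsetminus\{a\}}(x-p_b).$$
For $f\in M[y]$ with $f(p_a)=0$ and $\deg f\leq m-\sigma_2-4$, the polynomial
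$$Q=(x-y)\Omega(x)\Omega(y)\big(f(y)-\e f(x)^T\big)$$
lies in $S^\e V$. It is killed by $\Xi$ and by the other stars in $I$. So a combination, with nonzero coefficients, of the functionals $\pair{X_eh_e}{f(q_e)}$ for $e$ in the $a$th star vanishes on all such $f$. For $m$ large we have $m-\sigma_2-5\geq u_ar$, and Corollary \ref{cor:balanced} shows that the conditions $\pair{\fg h_e}{f(q_e)}=0$ are independent on these $f$. Hence all $X_e$ vanish.

It remains to see that $\eta=0$. We have $V\supseteq W\otimes J$, where $J\subseteq\CC[x]_{<m}$ consists of the polynomials whose values at $x_1,x_2,x_3$ sum to zero. It is enough to show that products of two elements of $J$ span $\CC[x]_{\leq2m-2}$. Let $\Omega_0=\prod_{i=1}^3(x-x_i)$. Products of two multiples of $\Omega_0$ span the multiples of $\Omega_0^2$. Products with one such factor then give all multiples of $\Omega_0$. Finally, the squares of the value vectors $(1,-1,0)$, $(1,0,-1)$ and $(0,1,-1)$ span $\CC^3$.
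\end{proof}

\begin{lem}\label{lem:count}
For an admissible configuration with $\ell$ extra edges, we have
$$\dim\ker\alpha+\sum_{a>a_0}\dim\big(H_a/\res_a(\cK\cap F_a)\big)\leq\sigma+\gamma\ell\leq\sigma_1.$$
\end{lem}

\begin{proof}
Set $k_a=Na-c$. For $a>a_0$, condition (II) gives
$$\dim H_a=N^2(a-1)-\gamma(j_a+1)-cN=s(k_a)-s(k_{a-1})-\gamma(j_a+2).$$
Sum over $a$ and compare with \eqref{eq:index}, in which $g=2m-1+\sum j_a+\ell$. We find that the left-hand side of the lemma equals
$$\dim(\cK\cap F_{a_0})-s(k_{a_0})+\gamma\Big(2a_0-1+\sum_{a\leq a_0}j_a+\ell\Big).$$
Since $\dim F_{a_0}\leq N^2a_0^2$, the lemma follows.
\end{proof}

Call an index $a$ \textbf{good} if $a>a_1$ and $\res_a(\cK\cap F_a)=H_a$. By the lemma, all but at most $\sigma_2$ indices are good.

\begin{lem}\label{lem:uniform}
For an admissible configuration, $\cK$ is $\Lambda$-uniform for some $\Lambda=O(m)$, and
$$\dim\cK=\frac{N^2m^2}{2(\gamma+1)}+O(m).$$
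\end{lem}

\begin{proof}
By (II) and Lemma \ref{lem:count}, $\dim\cK=N^2\sum_{a>a_0}d_a+O(m)$. This gives the dimension. By semicontinuity we may check uniformity with the jets placed on the lines $x=p_a$, at distinct points with $y$ close to $x_0$.

Suppose that $\sum\nu_i\leq\sum_{a\text{ good}}(d_a-3-r)$. We can distribute the jets among the good lines, with total length at most $d_a-3$ on the $a$th. By (II), the jets on that line are independent on $\cK\cap F_a$, while those on later lines vanish on $F_a$. So all the jets are independent on $\cK$.

Suppose instead that $\sum\nu_i\geq\sum_{a>a_0}(d_a+1+r)+a_0(a_0+r)$. We can arrange that the total length on the $a$th line exceeds $d_a$ for $a>a_0$, and is at least $a_0$ for $a\leq a_0$. If $Q\in\cK\cap F_a$ is killed by these jets, then $\res_aQ=0$ for reasons of degree. By descending induction, the jets span $\cK^*$.

Both thresholds are $\dim\cK/N^2+O(m)$, as required.
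\end{proof}

We now come to the central step. The idea is that a deformation of the configuration which no new edge can detect must act on $\cK$ through a constant element of $\fg$.

\begin{prop}\label{prop:rigid}
There is a rigid admissible configuration.
\end{prop}

\begin{proof}
The configuration of Lemma \ref{lem:seed} has $\dim\ker\alpha\leq\sigma$, by Lemma \ref{lem:count}. Among the admissible configurations with $\ell+\dim\ker\alpha\leq\sigma$, where $\ell$ is the number of extra edges, choose one with $\dim\ker\alpha$ minimal. Note that $\ell<\sigma$. Then $\dim\ker\alpha$ cannot be lowered by a small deformation, nor by passing to an admissible configuration with one more extra edge. We show that this configuration is rigid.

Let $Z$ be the manifold of nearby points $(t,h,\xi)$ with $\dim V=k$. By minimality, the spaces $\cK$ form a vector bundle on $Z$. A vector $\nu$ is tangent to $Z$ when $d\Phi(\nu)$ kills $S^\e V$, and for $Q\in S^\e V$ we have
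\begin{equation}\label{eq:dphi}
d\Phi(\nu)(Q)=\sum_e\pair{h_e}{Q(z_e)}\,\nu(t_e)+\alpha\big(\nu(\xi),(t_e\nu(h_e)h_e^{-1})_e\big)(Q).
\end{equation}
So $\ker\alpha$ is identified with the space of tangent vectors $\delta$ to $Z$ with $\delta(t_e)=0$ for all $e$. Fix such a $\delta$. We must show that it comes from conjugation.

\emph{Step 1: differentiating $\cK$ along $\delta$.} Let $Q$ be a local section of $\cK$, and set $\lambda_e=\pair{h_e}{Q(z_e)}$. By \eqref{eq:dphi}, the form $\sum\lambda_e\,dt_e$ vanishes on $Z$. Taking its exterior derivative and contracting with $\delta$, we see that $\sum\delta(\lambda_e)\,dt_e$ vanishes on the tangent space of $Z$. This covector is therefore $\nu\mapsto d\Phi(\nu)(Q_1)$ for some $Q_1\in S^\e V$. Since it involves only the $dt_e$, we have $Q_1\in\cK$.

Set $\dot Q=\delta(Q)-Q_1$. Doing this for a local frame defines a linear map $Q\mapsto\dot Q$ from $\cK$ to $F_m$. Every local section through $Q$ has $\delta$-derivative in $\dot Q+\cK$. By construction, and by differentiating the equations of $\cK$, we have
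\begin{equation}\label{eq:dot}
\pair{X\delta(h_e)}{Q(z_e)}+\pair{Xh_e}{\dot Q(z_e)}=0\quad\text{for all $e$ and all }X\in\fg+\CC.
\end{equation}

\emph{Step 2: testing with a new edge.} Let $z\in\CC^2$ be a point at which evaluation $\cK\to M$ is surjective. We claim that for $h\in G$ and $Q\in\cK$,
\begin{equation}\label{eq:undetected}
\pair{\fg h}{Q(z)}=0\quad\text{implies}\quad\pair{h}{\dot Q(z)}=0.
\end{equation}
Add an edge at $z$, with group element near $h$ and weight $\tau$ near $0$. Let $Z'$ be the manifold on which $\dim V=k$, with $\tau=0$ allowed. Write $\alpha'$ and $\cK'$ for the new map and obstruction space. At our base point, where $\tau=0$, the new summand $\fg$ injects into the cokernel of $\alpha$, by the choice of $z$. Hence $\ker\alpha'=\ker\alpha$ there, and (III) holds. Nearby points with $\tau\neq0$ are thus admissible, and they are dense in $Z'$. By minimality and semicontinuity, $\alpha'$ has constant rank near the base point.

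So $Q$ extends to a local section of $\cK'$. With $\lambda$ the function analogous to $\lambda_e$ for the new edge, the form $\sum\lambda_e\,dt_e+\lambda\,d\tau$ vanishes on $Z'$. Regard $\delta$ as tangent to $Z'$, fixing the new variables. By submersivity there is a tangent vector $\nu$ to $Z'$ with $\nu(\tau)=1$. Evaluating the exterior derivative on $(\delta,\nu)$ gives
$$\sum_e\delta(\lambda_e)\nu(t_e)+\delta(\lambda)=0.$$
Write $\delta(Q)=\dot Q+Q_2$ with $Q_2\in\cK$. By \eqref{eq:dot} with $X=1$, the last equation reads
$$\pair{h}{\dot Q(z)}+\Big(\sum_e\pair{h_e}{Q_2(z_e)}\nu(t_e)+\pair{h}{Q_2(z)}\Big)=0.$$
The term in parentheses is $d\Phi(\nu)(Q_2)$, which is zero. This proves \eqref{eq:undetected}.

Since $G$ spans $\End W$, it follows that $Q(z)=0$ implies $\dot Q(z)=0$. Thus $\dot Q(z)=A(z)Q(z)$ for some $A(z)\in\End M$. By Lemma \ref{lem:linear}(i), $A(z)$ lies in $\fg\otimes1+1\otimes\fg$.

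\emph{Step 3: $A$ is constant on the good lines.} For $a>a_1$, the space $\res_a(\cK\cap F_a)$ has codimension at most $\sigma_1+cN<d_a$ in $H^0(\sB_a)$. By (II), the sections of a proper subbundle of $\sB_a$ have codimension at least $d_a$. So Step 2 applies at a general point of the line $x=p_a$. We obtain a rational function $A_a(y)$, with values in $\fg\otimes1+1\otimes\fg$, such that
$$\dot Q(p_a,y)=A_a(y)Q(p_a,y)\quad\text{for all }Q\in\cK.$$
In particular, for $Q\in\cK\cap F_a$ we have $\dot Q\in F_a$ and $\res_a\dot Q=A_a\res_aQ$.

Suppose that $a$ is good. Then $H_a$ generates $\sB_a$, so $A_a$ is a regular map $\sB_a\to M\otimes\sO(a-2)$. It is therefore regular on $\PP^1$, except for at most simple poles at $p_a$ and the $q_e$, and each residue kills a subspace of the form $(\fg h)^\perp$. By Lemma \ref{lem:linear}(ii), the residues vanish. Thus $A_a=Y_a\otimes1+1\otimes Y_a'$ is constant.

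If $a<b$ are good, then $Q(p_b,p_a)$ takes every value in $M$ as $Q$ runs through $\cK\cap F_b$. Comparing the formulas for $\dot Q(p_b,p_a)$ and $\dot Q(p_a,p_b)$ gives $Y_a=Y_b'$ and $Y_a'=Y_b$. There are at least three good indices, so all the $Y_a$ and $Y_a'$ equal a single $Y\in\fg$.

\emph{Step 4: conclusion.} Let $e$ belong to a good star. By (II), the values $Q(z_e)$ for $Q\in\cK$ fill out $(\fg h_e)^\perp$. Write $\delta(h_e)-[Y,h_e]=X_0h_e$, with $X_0\in\fg$. Equations \eqref{eq:dot} and \eqref{eq:transpose} show that $XX_0+[X,Y]\in\fg$ for every $X\in\fg$. So $XX_0\in\fg$, which means that $X_0$ anticommutes with $\fg$. It then also commutes with $[\fg,\fg]=\fg$, so $X_0=0$.

Let $\delta_Y\in\ker\alpha$ be infinitesimal conjugation by $Y$. We have shown that $\delta-\delta_Y$ vanishes on all good stars. At most $\sigma_2$ stars are not good, so (III) gives $\delta=\delta_Y$.
\end{proof}

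\section{Existence results}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $G=\Sp_{2n}$ for (i) and $G=\SO_{2n}$ for (ii), so that $\rho=\gamma(g-1)-s(k)$. First let $k$ be the largest integer with $\rho\geq0$, or the largest even one in case (ii). If $g$ is large, then so is $k$, and Proposition \ref{prop:rigid} gives a rigid admissible configuration. Let $g'$ be its genus. By \eqref{eq:index},
$$\dim\cK=s(k)-\gamma(g'-1)=\gamma(g-g')-\rho.$$
So $j=g-g'$ satisfies $\gamma j\geq\dim\cK$.

By Lemma \ref{lem:uniform}, Proposition \ref{prop:fill} applies to $\cK$ once $m$ is large. Adjoin $j$ general edges, and give them nonzero weights by Remark \ref{rem:add}. The result is a spanning configuration of genus $g$, with $k$-dimensional kernel and zero obstruction space.

Now let $k'\leq k$, with $k'$ even in case (ii). Theorem \ref{thm:smoothing} gives a stable symplectic or orthogonal bundle on the general curve, with $h^0=k'$ and injective Petri map. The moduli space is smooth of dimension $\gamma(g-1)$ at this bundle. As noted after Lemma \ref{lem:local}, the locus $h^0\geq k'$ is smooth of codimension $s(k')$ there.
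\end{proof}

The corollary comes from regluing a direct sum at one point, a device close to the almost split extensions of \cite{bh}.

\begin{proof}[Proof of Corollary \ref{cor:petri}]
Write $n=n_1+n_2$ with $n_i\geq2$, and set $\gamma_i=n_i(2n_i+1)$. Theorem \ref{thm:main} and its proof give stable symplectic bundles $E_i$ of rank $2n_i$ with $k_i:=h^0(E_i)=\sqrt{2\gamma_ig}+O(1)$. We may take $k_1\neq k_2$, so that $E_1\not\cong E_2$.

Choose a general point $p\in C$, a coordinate $\zeta$ and symplectic trivializations near $p$, and a general vector $w=(w_1,w_2)$ in the fiber of $E_1\oplus E_2$. Let $E_\tau$ be obtained from $E_1\oplus E_2$ by regluing with $v\mapsto v+\tau\zeta^{-1}\omega(w,v)w$. This bundle is symplectic. Sections with $\omega(w,v(p))=0$ survive, so $h^0(E_\tau)\geq k_1+k_2-1$.

We claim that $E_\tau$ is stable for general $\tau$. Otherwise a relative Quot scheme of proper subsheaves of slope $g-1$ surjects onto the $\tau$-line. Over $\tau=0$ the only such subsheaves are $E_1$ and $E_2$. The Quot scheme is unramified at these points, since there are no nonzero maps between $E_1$ and $E_2$. So one of them, say $E_1$, lifts to first order. The obstruction to this lies in $H^1(E_1^*\otimes E_2)$, and its pairing with $\phi\in\Hom(E_2,E_1\otimes K)$ is $\pm\omega(w_1,\phi(p)w_2)$. A nonzero $\phi$ exists by Riemann-Roch, so the obstruction is nonzero for general $p$ and $w$. This proves the claim.

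Finally, $\gamma=n(2n+1)$ equals $\gamma_1+\gamma_2+4n_1n_2$, which is less than $(\sqrt{\gamma_1}+\sqrt{\gamma_2})^2$. Hence $\binom{k_1+k_2}{2}>\gamma(g-1)$ for large $g$. The target of the Petri map has dimension $\gamma(g-1)$, so the map is not injective.
\end{proof}

\section{Further discussion}

We first record where the hypotheses of Theorem \ref{thm:main} are used.

\begin{rem}
The genus must be large because $m$ has to exceed the constants of Situation \ref{sit:rigid} and Proposition \ref{prop:fill}. We have not estimated $g_0(n)$, and we make no claim about smaller genera. The assumption $n\geq2$ enters through Lemma \ref{lem:linear}(ii), which is false for $\Sp_2$, since $Y\otimes1+1\otimes Y$ kills $\bigwedge^2W$.
\end{rem}

\begin{rem}
In the orthogonal case $\Psi$ is alternating, so every bundle we construct has $h^0\equiv Nm\pmod2$. For even $N$, the bundles with an odd number of sections lie in other components of the moduli space \cite{mum}, which our degeneration does not reach. For odd $N\geq3$ we obtain both parities, but only in the range of Theorem \ref{thm:general}. Among other things, we lack an analogue of Lemma \ref{lem:cells}(ii) in that case.
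\end{rem}

Our last remark concerns the loci as a whole.

\begin{rem}
Theorem \ref{thm:main} produces one good component, and Corollary \ref{cor:petri} shows that for $n\geq4$ the expected dimension does not govern nonemptiness. It would be interesting to know the largest number of sections of a stable symplectic bundle of given rank on a general curve, and whether the Petri map can fail to be injective in ranks $4$ and $6$.
\end{rem}

\section*{Index of notation and terminology}

\noindent $N$, $\gamma$, $\e$, $S^\e$, $s(k)$, $M$, Situation \ref{sit:basic}

\noindent $V_0$, $[\vp;z]$, $\Xi$, Notation \ref{not:poly}

\noindent $\Phi$, $V$, $\alpha$, $\cK$, Definition \ref{def:config}

\noindent $j_0$, $r$, $\hat r$, Lemma \ref{lem:cells}

\noindent $c$, $d_a$, $a_0$, $a_1$, $\sigma$, $\sigma_1$, $\sigma_2$, Situation \ref{sit:rigid}

\noindent $F_a$, $\res_a$, $\sB_a$, $H_a$, Notation \ref{not:filtration}

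\medskip

\noindent admissible configuration, Definition \ref{def:admissible}

\noindent configuration (spanning, submersive), Definition \ref{def:config}

\noindent good index, after Lemma \ref{lem:count}

\noindent Petri map, Definition \ref{def:petri}

\noindent rigid configuration, Section \ref{sec:rigid}

\noindent star, Section \ref{sec:stars}

\noindent uniform space, Definition \ref{def:uniform}

\end{document}
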